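\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}
\begin{abstract}
We show that the Boltzmann equation with constant collision kernel on $\T^d$, $d\ge2$, is locally well-posed in $L^{2,r}_vH^s_x$ if and only if $s>\frac{d-1}2$ and $r>\frac d2$, and that uniqueness is unconditional in this range. Regularity in the velocity lowers the threshold. For data with $\kappa$ derivatives in $v$, the exact condition on $s$ is $s>\max\{\frac{d-1}2-\kappa,\frac{d-2}2\}$, so half a derivative gives every exponent above scaling. When $\kappa>\frac12$, nonnegative solutions of small mass are global throughout this range, and their density becomes constant at an exponential rate.
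\end{abstract}
\title[Well-posedness for the periodic Boltzmann equation]{Sharp local and small-mass global well-posedness for the periodic Boltzmann equation with constant collision kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The Boltzmann equation governs the density $f(t,x,v)$ of the particles of a rarefied gas that have position $x$ and velocity $v$ at time $t$. We study the periodic problem
\begin{equation}\label{IVP}
\begin{cases}\partial_tf+v\cdot\nabla_xf=Q(f,f),\\ f(0,x,v)=f_0(x,v),\end{cases}\qquad (x,v)\in\T^d\times\R^d,\quad d\ge2,
\end{equation}
with the collision operator
\[
Q(f,f)(v)=\int_{\Sd}\int_{\R^d}[f(v^*)f(u^*)-f(v)f(u)]\,\mathbf b\Big(\frac{u-v}{|u-v|}\cdot\omega\Big)\,du\,d\omega .
\]
Here $v^*=v+P_\omega(u-v)$, $u^*=u-P_\omega(u-v)$ and $P_\omega w=(\omega\cdot w)\omega$. The main example is the constant kernel, but we allow any even bounded $\mathbf b\ge0$ that is not zero. Multiplying $f$ by a constant, we arrange that $\int\mathbf b(e\cdot\omega)\,d\omega=1$ for $|e|=1$. Then $Q=Q^+-Q^-$ is the difference of a gain term and the loss term $Q^-(f,g)=f\rho_g$, where $\rho_g=\int g\,dv$.

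For $x\in\R^d$, T.~Chen, Denlinger and Pavlovi\'c \cite{CDP} used dispersive methods to prove local well-posedness with $s>\frac{d-1}2$ derivatives in $x$. The scaling exponent is $\frac{d-2}2$. Nevertheless, X.~Chen and Holmer \cite{CH} found that the flow is not uniformly continuous below $\frac{d-1}2$ when $d=3$; see \cite{CSZ1,CGSZ} for other kernels. Small data on $\R^d$ give global solutions because the gas disperses \cite{IS,CSZ2,N}.

On the torus, the Strichartz estimates behind the low regularity theory lose derivatives. Ba\c{s}ako\u{g}lu, Sun, Tzvetkov and Wang \cite{BSTW} proved an $L^4$ estimate and deduced that \eqref{IVP} is locally well-posed in $L^{2,r}_vH^s_x$ for $s>\frac d2-\frac14$ and $r>\frac d2$. By $\ell^2$ decoupling, X.~Chen, Shen and Zhang \cite{CSZ3} obtained unconditional uniqueness for $s>\frac d2-\frac d{2(d+2)}$ and $\mathbf b(\mu)\lesssim|\mu|$. A periodic gas cannot disperse, and its global theory is mostly perturbative around a Maxwellian \cite{U} or around a given spatially homogeneous solution \cite{AEP,GMM}.

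We determine the exact range of local well-posedness for \eqref{IVP}, in a scale of spaces that contains those of \cite{BSTW} and also measures regularity in $v$. We then extend solutions of small mass to all positive times. No linear Strichartz estimate is used. Without regularity in $v$, we fix the two incoming velocities and count frequencies in a slab. With it, we take the Fourier transform in $v$, which turns the time integral in Duhamel's formula into an integral along a line.

\subsection{Notation}
The torus $\T^d=(\R/2\pi\Z)^d$ has total measure one. We write $S(t)g(x,v)=g(x-tv,v)$ and call $f^\sharp(t)=S(-t)f(t)$ the profile of $f$. A solution always means a solution of $f^\sharp(t)=f_0+\int_0^tQ(f,f)^\sharp\,d\tau$. The Fourier transform is
\[
\widehat g(n,\zeta)=\int_{\T^d\times\R^d}g(x,v)e^{-i(n\cdot x+\zeta\cdot v)}\,dx\,dv,
\]
with the same notation for functions of $x$ or $v$ alone. We put $\|a\|_{\ell^2_s}=\|\jp n^sa(n)\|_{\ell^2(\Z^d)}$ and $\|\phi\|_{L^{q,r}}=\|\jp v^r\phi\|_{L^q}$.

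Fix a smooth radial $0\le\chi\le1$ that equals $1$ on the unit ball and is supported in the ball of radius $2$. Let $\chi_R=\chi(\cdot/R)$, $\varphi_1=\chi$, and $\varphi_R=\chi_R-\chi_{R/2}$ for dyadic $R\ge2$.

For $w\in\R^d$, $0\le\vt\le\frac\pi2$ and a unit vector $e\perp w$, set
\[
w^-=\sin^2\vt\,w+\sin\vt\cos\vt\,|w|e,\qquad w^+=w-w^-.
\]
These vectors are orthogonal, with $|w^-|=|w|\sin\vt$ and $|w^+|=|w|\cos\vt$. We have $w^-=P_\omega w$ for $\omega=\sin\vt\frac w{|w|}+\cos\vt\,e$, and $d\omega=\cos^{d-2}\vt\,d\vt\,de$ on a hemisphere. The average over $e$ is denoted by $\E$.

\subsection{Function Spaces}
For $\kappa\ge0$, the space $\cH^{s,r,\kappa}$ has the norm
\[
\|g\|_{\cH^{s,r,\kappa}}=\|\jp{\nabla_x}^s\jp{\nabla_v}^\kappa(\jp v^rg)\|_{L^2_{x,v}}
\sim\Big(\sum_RR^{2r}\|\jp{\nabla_x}^s\jp{\nabla_v}^\kappa(\varphi_R(v)g)\|_{L^2_{x,v}}^2\Big)^{\frac12}.
\]
The equivalence follows from the Leibniz rule and interpolation. Thus $\cH^{s,r}:=\cH^{s,r,0}$ is $L^{2,r}_vH^s_x$. The group $S(t)$ is unitary on $\cH^{s,r}$, but it does not preserve $\cH^{s,r,\kappa}$ for $\kappa>0$. We therefore measure regularity in $v$ on the profile.

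Let $I$ be a compact interval and $f^\sharp\in C(I;\cH^{s,r,\kappa})$ with $r>\frac d2$. Write $F=\widehat{f^\sharp}$ and $F_R=\widehat{\varphi_Rf^\sharp}$. A superscript $I$ denotes the supremum of the modulus over $I$, so that $F^I(n,\zeta)=\sup_{t\in I}|F(t,n,\zeta)|$. The Banach space $Z_I$ is defined by
\[
\|f\|_{Z_I}=\|z_n(f)\|_{\ell^2_s},\qquad z_n(f)^2=\sum_RR^{2r}\|\jp\zeta^\kappa F_R^I(n,\zeta)\|_{L^2_\zeta}^2.
\]

\subsection{Main Results}
\begin{Definition}\label{def}
The problem \eqref{IVP} is locally well-posed in $\cH=\cH^{s,r,\kappa}$ if for every $K>0$ there is $T>0$ with the following properties.
\begin{itemize}
\item[$(a)$] Every $f_0$ with $\|f_0\|_{\cH}\le K$ has a solution with $f^\sharp\in C([-T,T];\cH)$. On each subinterval containing $0$, it is unique in a class that includes the Schwartz solutions.
\item[$(b)$] The map $f_0\mapsto f^\sharp$ is uniformly continuous from this ball to $C([-T,T];\cH)$.
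\end{itemize}
\end{Definition}

\begin{theorem}\label{main}
Let $d\ge2$, $\kappa\ge0$ and $s,r\in\R$. Then \eqref{IVP} is locally well-posed in $\cH^{s,r,\kappa}$ if and only if
\begin{equation}\label{range}
s>s_\kappa:=\max\Big\{\frac{d-1}2-\kappa,\ \frac{d-2}2\Big\}\qquad\text{and}\qquad r>\frac d2 .
\end{equation}
In this range the solution is unique in $Z_{[-T,T]}$, the solution map is Lipschitz, and $f_0\ge0$ implies $f(t)\ge0$ for $t\ge0$. Outside this range, uniform continuity fails already for positive times and smooth nonnegative data of arbitrarily small norm.
\end{theorem}

In the spaces of \cite{BSTW} we can say more.

\begin{theorem}\label{uncond}
Let $s>\frac{d-1}2$ and $r>\frac d2$, and assume only that $\mathbf b(e\cdot\omega)$ is integrable on $\Sd$. If $\|f_0\|_{\cH^{s,r}}\le K$ and $T=c\jp K^{-2}$ with $c$ small, there is a solution with $f^\sharp\in H^1([-T,T];\cH^{s,r})$, and it is a Lipschitz function of $f_0$. On any interval containing $0$, solutions are unique in $L^\infty_t\cH^{s,r}$, and they are nonnegative for $t\ge0$ if $f_0\ge0$.
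\end{theorem}

The Fourier restriction norm used in \cite{BSTW} is the norm of $f^\sharp$ in $H^{1/2+}_t\cH^{s,r}$, so these solutions lie in the class considered there. For $d=3$, the conditions $s>\frac54$ of \cite{BSTW} and $s>\frac65$ of \cite{CSZ3} both become $s>1$. With half a derivative in $v$, well-posedness holds for $s>\frac12$.

\begin{theorem}\label{global}
Assume \eqref{range}. Let $0\le f_0\in\cH^{s,r,\kappa}$ have mass $m=\iint f_0\,dx\,dv\in(0,1]$, and suppose that one of the following holds.
\begin{itemize}
\item[(i)] $\kappa>\frac12$, $\|f_0\|_{\cH^{s,r,\kappa}}\le K$ with $K$ arbitrary, and $m\le m_0(K)$.
\item[(ii)] $0\le\kappa\le\frac12$, and $\|f_0\|_{\cH^{s,r,\kappa}}\le c(\alpha)m^\alpha$ for some $\alpha>\frac12-\kappa$.
\end{itemize}
The positive constants $m_0(K)$ and $c(\alpha)$ also depend on $d,s,r,\kappa,\mathbf b$. Then the solution is global, $f^\sharp\in C([0,\infty);\cH^{s,r,\kappa})$, and
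\begin{equation}\label{decay}
\|\rho_f(t)-m\|_{H^s}^2\le\sum_{n\ne0}\jp n^{2s}\sup_\zeta|\widehat f(t,n,\zeta)|^2\lesssim e^{-mt}\|f_0\|_{\cH^{s,r}}^2 .
\end{equation}
\end{theorem}

\begin{Remark}
Since $m\lesssim\|f_0\|_{\cH^{0,r}}$, case (i) covers all nonnegative data in a small ball. Such data may be unbounded and have infinite energy. Case (ii) shows that every nonnegative element of $L^{2,r}_vH^s_x$, with $s>\frac{d-1}2$ and $r>\frac d2$, gives a global solution after multiplication by a small enough constant. We do not know whether a whole ball of nonnegative data gives global solutions when $\kappa\le\frac12$.
\end{Remark}

\subsection{Organization of the paper}
Section \ref{sec2} contains the transversality estimates. In Section \ref{sec3} we apply them to the loss and gain terms, and prove Theorem \ref{uncond} and the sufficiency of \eqref{range}. Theorem \ref{global} is proved in Section \ref{sec4}, and the necessity of \eqref{range} in Section \ref{sec5}.

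\section{The Transversality Estimates}\label{sec2}
\subsection{Two fixed velocities}
The first estimate uses the Cauchy--Schwarz argument of \cite{KM,CDP}. Transversality at fixed velocities was also used by Niesdroy \cite{N}, in $L^1$ based spaces on $\R^d$.

\begin{lemma}\label{two}
Let $s>\frac{d-1}2$ and $0\le\sigma\le s$, and let $(s_1,s_2,s_3)$ be a permutation of $(s,\sigma,-\sigma)$. For $u\ne v$ and $|I|\le2$,
\[
\|\phi(x-tv)\gamma(x-tu)\|_{L^2_IH^{-s_3}_x}\lesssim(1+|u-v|^{-1})^{\frac12}\|\phi\|_{H^{s_1}}\|\gamma\|_{H^{s_2}} .
\]
\end{lemma}
\begin{proof}
Let $w=u-v$ and $L=1+|w|^{-1}$. Choose a coordinate with $|w_i|\ge|w|/\sqrt d$. Once the other coordinates of $n$ are fixed, the condition $|n\cdot w-\tau|\le1$ leaves $O(L)$ values for the $i$th one. Since $2s>d-1$,
\begin{equation}\label{slab}
\sup_{\tau\in\R}\sum_{|n\cdot w-\tau|\le1}\jp n^{-2s}\lesssim L .
\end{equation}
If $n=n_1+n_2$, the two largest of $\jp{n_1},\jp{n_2},\jp n$ are comparable. Hence
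\[
\jp{n_1}^{-s_1}\jp{n_2}^{-s_2}\jp n^{-s_3}\lesssim\jp{n_1}^{-s}+\jp{n_2}^{-s}+\jp n^{-s}.
\]
Put $a(n)=\jp n^{s_1}|\widehat\phi(n)|$, $b(n)=\jp n^{s_2}|\widehat\gamma(n)|$ and $\Sigma_j=\{n:j\le n\cdot w<j+1\}$. Majorize $\mathbf 1_I$ by a nonnegative function whose Fourier transform has compact support. This bounds the square of the left side by a constant times
\[
\sum_{n,j}\Big(\sum_{n_2\in\Sigma_j}a(n_1)b(n_2)\big[\jp{n_1}^{-s}+\jp{n_2}^{-s}+\jp n^{-s}\big]\Big)^2,\qquad n_1=n-n_2 .
\]
By Cauchy--Schwarz and \eqref{slab}, the first two terms contribute $O(L\|a\|_{\ell^2}^2\|b\|_{\ell^2}^2)$. The third contributes at most
\[
\sum_j\|b\|_{\ell^2(\Sigma_j)}^2\sum_{n_1}a(n_1)^2\sum_{n\in n_1+\Sigma_j}\jp n^{-2s},
\]
which has the same bound.
\end{proof}

\subsection{Integrals along lines}
Given $\kappa\ge0$, fix parameters
\begin{equation}\label{param}
0<\beta<1,\qquad 0\le\lambda\le\kappa,\qquad\lambda<\tfrac12,\qquad\delta=\lambda+\tfrac\beta2<1 .
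\end{equation}
If $s>s_\kappa$, they can be chosen so that $s+\delta>\frac d2$. For a function $G$ on $\R^d$, define
\[
[G]=\inf\Big\{\mu(\R^d)^{\frac12}:\ |G(\zeta)|^2\le\int|\zeta-y|^{-\beta}\,d\mu(y)\ \text{ for all }\zeta\Big\},
\]
where $\mu$ ranges over positive measures. This quantity is monotone in $|G|$. By Cauchy--Schwarz it is countably subadditive and satisfies $[k*G]\le\|k\|_{L^1}[G]$. Placing an atom in each unit cube gives
\begin{equation}\label{cubes}
\|G\|_\infty^2+[G]^2\lesssim\sum_{l\in\Z^d}\ \sup_{l+[0,1]^d}|G|^2 .
\end{equation}
We use two weighted versions,
\[
V(G)=[\,|\zeta|^\lambda G\,],\qquad W(G)=\|\jp\zeta^\kappa G\|_\infty+[\jp\zeta^\kappa G].
\]
Note that $V\le W$ and $V(|\zeta|^{-\delta})\le1$.

For $0\le a<1$ we have
\begin{equation}\label{elem}
\int_I|y+tk|^{-a}dt\lesssim|I|^{1-a}|k|^{-a},\qquad\int_{\Sd}|y-P_\omega\xi|^{-a}d\omega\lesssim(|y|+|\xi|)^{-a}.
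\end{equation}
The second bound is clear if $|y|\ge2|\xi|$. Otherwise it holds because, for fixed $e$, the point $\xi^-$ runs over a half circle with speed $|\xi|$ as $\vt$ varies. By Cauchy--Schwarz it follows that
\begin{equation}\label{sphere}
\int|G(P_\omega\zeta)|\,d\omega\lesssim V(G)|\zeta|^{-\delta},\qquad\int|G(\zeta-P_\omega\zeta)|\,d\omega\lesssim[G]\,|\zeta|^{-\frac\beta2}.
\end{equation}

For $G_1,G_2\ge0$ we introduce the symmetric maximal function
\[
\cT(G_1,G_2)(\zeta)=\sup_{y\in\R^d,\ k\ne0,\ I}\ |k|^\delta|I|^{\delta-1}\int_IG_1(\zeta-y-tk)\,G_2(y+tk)\,dt .
\]

\begin{lemma}\label{line}
The function $\cT=\cT(G_1,G_2)$ satisfies
\begin{gather*}
\|\cT\|_\infty\lesssim\|G_1\|_\infty V(G_2),\qquad V(\cT)\lesssim V(G_1)V(G_2),\\
W(\cT)\lesssim W(G_1)V(G_2)+V(G_1)W(G_2).
\end{gather*}
\end{lemma}
\begin{proof}
Write $\zeta_2=y+tk$ and $\zeta_1=\zeta-\zeta_2$. By Cauchy--Schwarz and \eqref{elem},
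\[
\Big(\int_IG_1(\zeta_1)G_2(\zeta_2)\,dt\Big)^2\lesssim|I|^{1-2\lambda}|k|^{-2\lambda}\int_IG_1(\zeta_1)^2|\zeta_2|^{2\lambda}G_2(\zeta_2)^2\,dt .
\]
Another use of \eqref{elem} gives the first bound.

Let $\mu_1,\mu_2$ be admissible measures for $[G_1]$ and $V(G_2)$. For any $y_1,y_2$, one of $|\zeta_1-y_1|$ and $|\zeta_2-y_2|$ is at least $\frac12|\zeta-y_1-y_2|$. Therefore
\[
\int_I|\zeta_1-y_1|^{-\beta}|\zeta_2-y_2|^{-\beta}dt\lesssim|I|^{1-\beta}|k|^{-\beta}|\zeta-y_1-y_2|^{-\beta}.
\]
Thus $\cT(\zeta)^2\lesssim\int|\zeta-y|^{-\beta}d(\mu_1*\mu_2)(y)$, and so $[\cT]\lesssim[G_1]V(G_2)$. The last two bounds follow from this one, from symmetry, and from the inequalities $|\zeta|^\lambda\le|\zeta_1|^\lambda+|\zeta_2|^\lambda$ and $\jp\zeta^\kappa\lesssim\jp{\zeta_1}^\kappa+\jp{\zeta_2}^\kappa$.
\end{proof}

\begin{lemma}\label{embed}
If $r>\frac d2$, then $W(F^I(n,\cdot))\lesssim z_n(f)$. In particular,
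\[
w_I(f):=\|W(F^I(n,\cdot))\|_{\ell^2_s}\lesssim\|f\|_{Z_I}.
\]
\end{lemma}
\begin{proof}
We have $F_R=(2\pi)^{-d}\widehat{\chi_{2R}}*F_R$. By Cauchy--Schwarz,
\[
F_R^I(n,\zeta)^2\lesssim R^d\int\jp{\zeta-y}^{-d-1-2\kappa}F_R^I(n,y)^2\,dy .
\]
Now \eqref{cubes} gives $W(F_R^I(n,\cdot))\lesssim R^{d/2}\|\jp\zeta^\kappa F_R^I(n,\cdot)\|_{L^2}$, and we sum in $R$.
\end{proof}

Spatial frequencies will be summed by Young's inequality. If $\sigma+\delta>\frac d2$, $\varsigma\ge0$ and $a,b\ge0$, it gives
\begin{equation}\label{young}
\Big\|\sum_{\substack{n_1+n_2=n\\|n_1|\le|n_2|}}\jp{n_1}^{-\delta}a(n_1)b(n_2)\Big\|_{\ell^2_\varsigma}\lesssim\|\jp n^{-\delta}a\|_{\ell^1}\|b\|_{\ell^2_\varsigma}\lesssim\|a\|_{\ell^2_\sigma}\|b\|_{\ell^2_\varsigma}.
\end{equation}

\section{Well-posedness}\label{sec3}
\subsection{Bilinear Estimates for Loss and Gain Terms}
Write $w=u-v$ and $v'=v+w^-=u-w^+$. Define $Q_\vt$ by
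\[
\int Q_\vt(\phi,\gamma)\,\eta\,dv=\iint\phi(v)\gamma(u)\,\E\,\eta(v')\,du\,dv .
\]
It maps $L^1\times L^1$ to $L^1$ with norm one. Moreover $Q_0=Q^-$ and $Q_{\frac\pi2-\vt}(\phi,\gamma)=Q_\vt(\gamma,\phi)$. Without changing $Q(f,f)$, we may therefore take
\[
Q^+(f,g)=\int_0^{\pi/4}Q_\vt(f,g)B(\vt)\,d\vt,\qquad Q=Q^+-Q_0 .
\]
Here $B$ is a probability density, which is bounded if $\mathbf b$ is. From now on $0\le\vt\le\frac\pi4$, and constants do not depend on $\vt$.

For $\Xi\ge0$ and $\vt>0$,
\begin{equation}\label{change}
\begin{split}
\int\E\,\Xi(w^+,w^-)\,dw&=\frac1{\cos^d\vt}\int\E\,\Xi(y,\tan\vt\,|y|e)\,dy\\
&=\frac1{\sin^d\vt}\int\E\,\Xi(\cot\vt\,|y|e,y)\,dy,
\end{split}
\end{equation}
where $e\perp y$ on the right. Indeed, the three expressions define $O(d)$-invariant measures on orthogonal pairs, with the same distribution of lengths.

The first two bounds of the next lemma are of a well-known type; compare \cite{AC}.

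\begin{lemma}\label{hom}
For $q\in\{2,\infty\}$ and $r\ge d/q'$, where $\frac1q+\frac1{q'}=1$,
\begin{gather}
\|Q_\vt(\phi,\gamma)\|_{L^{q,r}}\lesssim\|\phi\|_{L^{q,r}}\|\gamma\|_{L^1}+\|\phi\|_{L^1}\|\gamma\|_{L^{q,r}},\label{h1}\\
\|Q_\vt(\phi,\gamma)\|_{L^2}+\|Q_\vt(\gamma,\phi)\|_{L^2}\lesssim\vt^{-\frac d2}\|\phi\|_{L^1}\|\gamma\|_{L^2}.\label{h2}
\end{gather}
For $r>\frac d2$,
\begin{equation}\label{h3}
\iint(1+|w|^{-1})^{\frac12}|\phi(v)\gamma(u)|\,\E|\eta(v')|\,du\,dv\lesssim\|\phi\|_{L^{2,r}}\|\gamma\|_{L^{2,r}}\|\eta\|_{L^{2,-r}} .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{change}, for $h\ge0$,
\begin{equation}\label{jac}
\int\E\,h(v')\,dv=\frac{\|h\|_{L^1}}{\cos^d\vt}\quad(u\text{ fixed}),\qquad\int\E\,h(v')\,du=\frac{\|h\|_{L^1}}{\sin^d\vt}\quad(v\text{ fixed}).
\end{equation}
Duality and Cauchy--Schwarz give \eqref{h2}.

Next, $|v'|\le2|v|+|u|\sin\vt$. On $\Omega=\{|u|\sin\vt\le2\jp v\}$ we thus have $\jp{v'}\lesssim\jp v$. On $\Omega^c$ we have $\jp{v'}\lesssim\jp u\sin\vt$ and $|w|\ge1$. Apply H\"older's inequality and \eqref{jac}, in $v$ on $\Omega$ and in $u$ on $\Omega^c$. The second region carries the factor $(\sin\vt)^{r-d/q'}\le1$, and \eqref{h1} follows.

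For \eqref{h3}, let $h=\jp\cdot^{-2r}|\eta|^2$ and use Cauchy--Schwarz in $(u,v,e)$. It suffices to bound
\[
\iint\E\,\frac{1+|u-v'|^{-1}}{\jp u^{2r}}\,h(v')\,dv\,du+\sin^{2r}\vt\iint_{\Omega^c}\frac{\E\,h(v')}{\jp v^{2r}}\,du\,dv
\]
by $C\|h\|_{L^1}$. This follows from \eqref{jac}, because $2r>d$ and $d\ge2$.
\end{proof}

\begin{proposition}\label{phys}
Let $s>\frac{d-1}2$, $r>\frac d2$, $\sigma\in\{0,s\}$ and $|I|\le2$. Then
\begin{gather}
\|Q_\vt(S(t)f,S(t)g)\|_{L^2_I\cH^{\sigma,r}}+\|Q_\vt(S(t)g,S(t)f)\|_{L^2_I\cH^{\sigma,r}}\lesssim\|f\|_{\cH^{s,r}}\|g\|_{\cH^{\sigma,r}},\label{p1}\\
\Big\|\int_IS(-t)Q_\vt(h(t),S(t)g)\,dt\Big\|_{\cH^{\sigma,r}}\lesssim\|h\|_{L^2_I\cH^{s,r}}\|g\|_{\cH^{\sigma,r}} .\label{p2}
\end{gather}
\end{proposition}
\begin{proof}
For \eqref{p1}, pair with a test function $k(t,x,v')$. Apply Lemma \ref{two} to the product of the two free waves, for fixed $u,v,e$. Then use \eqref{h3} with $\eta(v')=\|k(\cdot,\cdot,v')\|_{L^2_IH^{-\sigma}}$.

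For \eqref{p2}, pairing with $k(x,v')$ gives
\[
\iint\E\int_I\int_{\T^d}h(t,x,v)\,g(x-tu,u)\,k(x-tv',v')\,dx\,dt\,du\,dv .
\]
Here $|u-v'|\ge|w|/\sqrt2$. Lemma \ref{two}, with exponents $(\sigma,-\sigma,s)$, bounds the product of the last two factors in $L^2_IH^{-s}$. We conclude by \eqref{h3}.
\end{proof}

To exploit regularity in $v$, we work with the Fourier transform of the profile, as in the theory of phase mixing \cite{MV}. Bobylev's identity \cite{B} reads
\[
\widehat{Q_\vt(\phi,\gamma)}(\xi)=\E\,\widehat\phi(\xi^+)\widehat\gamma(\xi^-).
\]
It holds because $\xi\cdot w^-$ and $\xi^-\cdot w$ have the same law. Since $F(t,n,\zeta)=\widehat f(t,n,\zeta-tn)$, the Fourier transform of $Q_\vt(f_1,f_2)^\sharp$ at $(t,n,\zeta)$ is
\begin{equation}\label{bob}
\sum_{n_1+n_2=n}\E\,F_1(t,n_1,\zeta_1)F_2(t,n_2,\zeta_2),\qquad\zeta_1=\xi^++tn_1,\quad\zeta_2=\xi^-+tn_2,
\end{equation}
where $\xi=\zeta-tn$. Note that $\zeta_1+\zeta_2=\zeta$. For the loss term, $\zeta_2=tn_2$. For the gain term we pass to the variable $\omega$, and find for $\Xi\ge0$
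\begin{equation}\label{straight}
\int_0^{\pi/4}\E\,\Xi(\zeta_2)\,d\vt\lesssim\int_{\Sd}\Xi(P_\omega\zeta+tk_\omega)\,d\omega,\qquad k_\omega=n_2-P_\omega n .
\end{equation}
So in both cases $\zeta_2$ moves along a line. By \eqref{elem},
\begin{equation}\label{speed}
\int|k_\omega|^{-a}d\omega\lesssim(|n_1|+|n_2|)^{-a},\qquad 0\le a<1 .
\end{equation}

\begin{proposition}\label{four}
Let $r>\frac d2$, $s+\delta>\frac d2$, $|I|\le1$ and $t_0\in I$. The Duhamel term $\cD(f_1,f_2)(t)=\int_{t_0}^tS(t-\tau)Q(f_1,f_2)(\tau)\,d\tau$ satisfies
\[
\|\cD(f_1,f_2)\|_{Z_I}\lesssim|I|^{\frac12-\lambda}\big(\|f_1\|_{Z_I}w_I(f_2)+w_I(f_1)\|f_2\|_{Z_I}\big).
\]
The constant does not depend on the position of $I$.
\end{proposition}
\begin{proof}
By \eqref{young}, we may assume that $f_i$ has the single spatial frequency $n_i$, and prove
\begin{equation}\label{mode}
z_n(\cD(f_1,f_2))\lesssim c_*\big(z_{n_1}(f_1)W(F_2^I)+W(F_1^I)z_{n_2}(f_2)\big),
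\end{equation}
where $n=n_1+n_2$ and $c_*=|I|^{\frac12-\lambda}\min\{\jp{n_1},\jp{n_2}\}^{-\delta}$.

\smallskip\noindent\textbf{Step 1. No weight in $v$.}
For dyadic $\Lambda\le1$, let $J_\Lambda=\{\vt:\frac\Lambda2<\tan\vt\le\Lambda\}$. Given $G_1,G_2\ge0$, put $\widetilde G_i=\jp\cdot^\kappa G_i$ and
\[
D(\zeta)=\int_I\int_{J_\Lambda}\E\,G_1(\zeta_1)G_2(\zeta_2)\,d\vt\,dt .
\]
We claim that
\begin{equation}\label{claim}
\|\jp\zeta^\kappa D\|_{L^2}\lesssim c_*\Lambda^{\frac12}\min\big\{\|\widetilde G_1\|_{L^2}W(G_2),\ \Lambda^{-\frac d2}W(G_1)\|\widetilde G_2\|_{L^2}\big\}.
\end{equation}
We have $\jp\zeta^\kappa\lesssim\jp{\zeta_1}^\kappa\jp{\zeta_2}^\kappa(\jp{\zeta_1}^{-\lambda}+\jp{\zeta_2}^{-\lambda})$. By \eqref{straight}, \eqref{elem} and \eqref{speed},
\[
\int_I\int_0^{\pi/4}\E\big(\jp{\zeta_1}^{-2\lambda}+\jp{\zeta_2}^{-2\lambda}\big)d\vt\,dt\lesssim|I|^{1-2\lambda}\jp{n_2}^{-2\lambda}.
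\]
Hence, by Cauchy--Schwarz, $\|\jp\zeta^\kappa D\|_{L^2}^2\lesssim|I|^{1-2\lambda}\jp{n_2}^{-2\lambda}\,Y$, where
\[
Y=\int_I\int_{J_\Lambda}\int\E\,\widetilde G_1(\xi^++tn_1)^2\,\widetilde G_2(\xi^-+tn_2)^2\,d\xi\,d\vt\,dt .
\]

Let $\mathsf A$ be a random antisymmetric matrix with independent standard Gaussian entries above the diagonal. Then $\mathsf Ay$ is an isotropic Gaussian on $y^\perp$ with variance $|y|^2$ in each direction. Comparing densities on $y^\perp$, we obtain for $\Xi\ge0$
\[
\int_{J_\Lambda}\E\,\Xi(\tan\vt\,|y|e)\,d\vt\lesssim\Lambda\,\E_{\mathsf A}\,\Xi(\Lambda\mathsf Ay).
\]
The first identity in \eqref{change} and a translation now give
\[
Y\lesssim\Lambda\int\widetilde G_1(y)^2\ \E_{\mathsf A}\int_I\widetilde G_2\big(\Lambda\mathsf Ay+t(n_2-\Lambda\mathsf An_1)\big)^2dt\,dy .
\]
The time integral is $\lesssim W(G_2)^2\min\{1,|n_2-\Lambda\mathsf An_1|^{-\beta}\}$. If $n_2\ne0$, the component of $\Lambda\mathsf An_1$ along $n_2$ is a centered Gaussian. Since $\beta<1$, we get $\E_{\mathsf A}|n_2-\Lambda\mathsf An_1|^{-\beta}\lesssim|n_2|^{-\beta}$, whatever its variance. Thus
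\[
Y\lesssim\Lambda\jp{n_2}^{-\beta}\|\widetilde G_1\|_{L^2}^2W(G_2)^2 .
\]
The second identity in \eqref{change}, with $\Lambda^{-1}\mathsf A$ in place of $\Lambda\mathsf A$, gives in the same way
\[
Y\lesssim\Lambda^{1-d}\jp{n_1}^{-\beta}W(G_1)^2\|\widetilde G_2\|_{L^2}^2 .
\]
This proves \eqref{claim}.

\smallskip\noindent\textbf{Step 2. The gain term.}
For $\vt\in J_\Lambda$, insert the partition of unity
\[
1=\sum_{R\ge1}\varphi_R(v)\chi_{R/\Lambda}(u)+\sum_{R\ge2}\chi_{R/2}(v)\varphi_{R/\Lambda}(u).
\]
The terms of index $R$ produce an output supported in $|v'|\le6R$. They therefore contribute only to the pieces $\varphi_{R'}$ with $R'\lesssim R$.

On the Fourier side, each cutoff is a convolution with a kernel that is bounded in $L^1(\jp\zeta^\kappa d\zeta)$, uniformly in $R$, $R'$ and $\Lambda$. Convolution with the modulus of such a kernel is bounded for $W$ and for $\|\jp\zeta^\kappa\cdot\|_{L^2}$. Apply the first bound in \eqref{claim} to the first sum and the second bound to the second sum. Summing the factor $(R'/R)^r$ by Young's inequality, we see that $J_\Lambda$ contributes at most
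\[
Cc_*\Lambda^{\frac12}\big(z_{n_1}(f_1)W(F_2^I)+\Lambda^{r-\frac d2}W(F_1^I)z_{n_2}(f_2)\big)
\]
to the left side of \eqref{mode}. This is summable in $\Lambda$.

\smallskip\noindent\textbf{Step 3. The loss term.}
Here $\varphi_R$ falls on $f_1$, and $D(\zeta)=\int_IG_1(\zeta-tn_2)G_2(tn_2)\,dt$. The Cauchy--Schwarz inequality of Step 1 gives
\[
\|\jp\zeta^\kappa D\|_{L^2}^2\lesssim|I|^{1-2\lambda}\jp{n_2}^{-2\lambda}\|\widetilde G_1\|_{L^2}^2\int_I\widetilde G_2(tn_2)^2dt\lesssim c_*^2\|\widetilde G_1\|_{L^2}^2W(G_2)^2 .
\]
This completes the proof of \eqref{mode}. The profile of $\cD(f_1,f_2)$ is continuous in $\cH^{s,r,\kappa}$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{uncond}}
For existence we follow the scheme of \cite{CDP}. Let $T\le1$ and
\[
\|f\|_X=\|f(0)\|_{\cH^{s,r}}+\|\partial_tf^\sharp\|_{L^1([-T,T];\cH^{s,r})}.
\]
An element of $X$ is a superposition of free solutions cut off in time. By \eqref{p1} and Minkowski's inequality,
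\[
\|Q(f,g)\|_{L^2([-T,T];\cH^{s,r})}\lesssim\|f\|_X\|g\|_X .
\]
Hence $\|\cD(f,g)\|_X\lesssim T^{1/2}\|f\|_X\|g\|_X$, where $t_0=0$. For $T=c\jp K^{-2}$, the map $f\mapsto S(t)f_0+\cD(f,f)$ is a contraction on the ball of radius $2K$. Its fixed point has $\partial_tf^\sharp\in L^2_t\cH^{s,r}$ and is a Lipschitz function of $f_0$.

Now let $f$ be any solution bounded by $K$ in $L^\infty([0,T];\cH^{s,r})$. It suffices to prove uniqueness and positivity for $T$ small in terms of $K$, and then to iterate. Uniqueness for negative times is proved in the same way.

Put $\mathcal Q=Q^++Q_0$. Since $H^s\subset L^4$, \eqref{h1} shows that $\mathcal Q(|f|,|f|)\in L^\infty_t\cH^{0,r}$. So $f^\sharp$ is absolutely continuous in $t$ for almost every $(x,v)$, and
\[
\overline f:=\sup_{0\le t\le T}|f^\sharp(t)|\in\cH^{0,r}.
\]
We first find a majorant of $\overline f$ in $\cH^{s,r}$. The kernel of $\jp{\nabla_x}^{-s}$ is positive. Therefore $h=\jp{\nabla_x}^{-s}|\jp{\nabla_x}^sf|$ majorizes $|f|$ and has the same norm as $f$. Define $h_0$ from $f_0$ in the same way. By \eqref{p2}, the positive operator
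\[
\mathcal Kg=\int_0^TS(-t)\mathcal Q(h(t),S(t)g)\,dt
\]
has norm at most $CT^{1/2}K\le\frac12$ on both $\cH^{0,r}$ and $\cH^{s,r}$. The equation gives $\overline f\le h_0+\mathcal K\overline f$. Iterating this inequality, we obtain
\[
\overline f\le g:=\sum_{j\ge0}\mathcal K^jh_0,\qquad\|g\|_{\cH^{s,r}}\le2K .
\]

Let $k$ be the difference of two solutions with the same datum, and let $g$ now be the sum of their majorants. Then
\begin{equation}\label{diff}
\overline k\le\int_0^TS(-t)\big[\mathcal Q(S(t)\overline k,S(t)g)+\mathcal Q(S(t)g,S(t)\overline k)\big]dt .
\end{equation}
By \eqref{p1} with $\sigma=0$, we have $\|\overline k\|_{\cH^{0,r}}\le CT^{1/2}K\|\overline k\|_{\cH^{0,r}}$. Hence $k=0$.

Finally, let $f_0\ge0$ and $k=\max\{-f,0\}$. Then
\[
\partial_tk^\sharp=-(\mathbf 1_{f<0}Q(f,f))^\sharp\le(\mathcal Q(k,|f|)+\mathcal Q(|f|,k))^\sharp .
\]
So $k$ also satisfies \eqref{diff}, and vanishes. \qed

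\subsection{Proof of Theorem \ref{main}: sufficiency}
Choose the parameters \eqref{param} with $s+\delta>\frac d2$. Proposition \ref{four} and Lemma \ref{embed} give
\[
\|\cD(f,g)\|_{Z_I}\lesssim|I|^{\frac12-\lambda}\|f\|_{Z_I}\|g\|_{Z_I},
\]
while $\|S(t)f_0\|_{Z_I}\sim\|f_0\|_{\cH^{s,r,\kappa}}$. The contraction principle yields existence, uniqueness in $Z_I$ and Lipschitz dependence. This applies from any initial time $t_0$, with a time of existence that depends only on $\|f^\sharp(t_0)\|_{\cH^{s,r,\kappa}}$.

To prove positivity we may mollify $f_0\ge0$ in $x$, by continuous dependence. The Lipschitz bound, applied to translates in $x$, then shows that $f\in L^\infty_t\cH^{s+1,r}$. Since $s+1>\frac{d-1}2$, Theorem \ref{uncond} gives $f(t)\ge0$ for $t\ge0$. \qed

\section{Global Solutions}\label{sec4}
The loss term damps the nonzero spatial frequencies at a rate given by the mass. The spatial mean is not damped, and we must prevent it from concentrating in velocity. We do so with barriers of the form $e^{-ap}$, where
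\[
p(\zeta)=\min\{|\zeta|^2/\varrho^2,1\},\qquad\varrho>0 .
\]
They are useful because $p(\zeta)\le p(\zeta^+)+p(\zeta^-)$. Concave functions of $|\zeta|^2$ were used in this way for the homogeneous equation in \cite{DFT}. The next lemma restores such a barrier after a small additive error.

\begin{lemma}\label{repair}
Let $\phi$ be the Fourier transform of a probability measure, $0\le a\le a_0$ and $0<\eta\le\frac1{16}$. If $|\phi|\le e^{-ap}+\eta$, then $|\phi|\le e^{-(a-C\sqrt\eta)p}$, where $C$ depends only on $a_0$.
\end{lemma}
\begin{proof}
We may take $\varrho=1$. Let $\ell=\eta^{1/4}$ and $a'=a-e^{a_0}\sqrt\eta$. We may assume $a'>0$, since $|\phi|\le1$. For $|\zeta|\ge\ell$ we have $p(\zeta)\ge\sqrt\eta$, so
\[
|\phi(\zeta)|\le e^{-ap(\zeta)}(1+e^{a_0}\eta)\le e^{-a'p(\zeta)}.
\]
For $0<|\zeta|<\ell$, choose an integer $k$ with $\ell\le k|\zeta|\le2\ell\le1$. The function $|\phi|^2$ is the Fourier transform of a symmetric probability measure, and $1-\cos ky\le k^2(1-\cos y)$. Hence
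\[
1-|\phi(\zeta)|^2\ge\frac{1-|\phi(k\zeta)|^2}{k^2}\ge\frac{1-e^{-2a'k^2|\zeta|^2}}{k^2}\ge2a'(1-4a'\sqrt\eta)|\zeta|^2 .
\]
The claim follows from $1-y\le e^{-y}$.
\end{proof}

\begin{proposition}\label{unit}
Assume \eqref{range} and \eqref{param}, and let $\frac d2-\delta<\sigma\le s$. There is $\eps_0>0$ such that, if $0\le f_0\in\cH^{s,r,\kappa}$ has mass one and
\[
\eps:=\|V(\widehat f_0(n,\cdot))\|_{\ell^2_\sigma}\le\eps_0,
\]
then the solution exists for all $t\ge0$, and
\begin{equation}\label{decay1}
\sum_{n\ne0}\jp n^{2s}\|\widehat f(t,n,\cdot)\|_\infty^2\le4e^{-t}\sum_{n\ne0}\jp n^{2s}\|\widehat f_0(n,\cdot)\|_\infty^2 .
\end{equation}
\end{proposition}
\begin{proof}
Let $T$ be smaller than the maximal time of existence. Mass is conserved and $f\ge0$. Therefore $|F|\le1$, and $\phi(t,\zeta)=F(t,0,\zeta)$ is the Fourier transform of a probability measure. By \eqref{bob},
\begin{equation}\label{eqF}
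\partial_tF+F=\mathbf 1_{n=0}\,P+E,\qquad P(t,\zeta)=\int_0^{\pi/4}\E\,\phi(t,\zeta^+)\phi(t,\zeta^-)B(\vt)\,d\vt .
\end{equation}
The term $F$ on the left is the loss term with $n_2=0$. The remainder $E$ consists of the gain terms with $(n_1,n_2)\ne(0,0)$ and the loss terms with $n_2\ne0$. Set
\[
M_0=\sup_{0\le t\le T}|\phi(t,\cdot)|,\qquad M_n=\sup_{0\le t\le T}e^{t/2}|F(t,n,\cdot)|\quad(n\ne0),
\]
and $A(T)=\|V(M_n)\|_{\ell^2_\sigma}$. Then $A(0)=\eps$. The function $A$ is finite by Lemma \ref{embed}. It is continuous by that lemma and Proposition \ref{four}, applied on short intervals.

We show that, for a small constant $\eps_1$ and $\eps_0\ll\eps_1$, the bound $A(T)\le\eps_1$ implies $A(T)\le\eps_1/2$. This is done in Steps 1--3.

\smallskip\noindent\textbf{Step 1. Nonzero frequencies.}
Let $I_j=[j,j+1]\cap[0,T]$. Every product in $E$ contains a nonzero frequency. By \eqref{straight} and \eqref{speed},
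\begin{equation}\label{Ebound}
\int_{I_j}|E(t,n,\cdot)|\,dt\lesssim e^{-j/2}\mathcal E_n,\qquad\mathcal E_n=\sum_{\substack{n_1+n_2=n\\(n_1,n_2)\ne(0,0)}}\frac{\cT(M_{n_1},M_{n_2})}{\min\{\jp{n_1},\jp{n_2}\}^\delta}.
\end{equation}
So \eqref{eqF} gives $M_n\le|\widehat f_0(n,\cdot)|+C\mathcal E_n$ for $n\ne0$.

Let $X$ be either $V$ or $\|\cdot\|_\infty$, and let $\varsigma\in\{\sigma,s\}$. In each term of $\mathcal E_n$, measure the larger frequency in $X$ and the other in $V$. The larger frequency is nonzero, so Lemma \ref{line} and \eqref{young} yield
\[
\|X(\mathcal E_n)\|_{\ell^2_\varsigma}\lesssim\eps_1\|X(M_n)\|_{\ell^2_\varsigma(n\ne0)}.
\]
Fix $\eps_1$ small enough to absorb this term. Then
\begin{equation}\label{nonzero}
\|X(M_n)\|_{\ell^2_\varsigma(n\ne0)}\le2\|X(\widehat f_0(n,\cdot))\|_{\ell^2_\varsigma(n\ne0)},\qquad V(\mathcal E_0)\lesssim\eps .
\end{equation}
For $n=0$, both frequencies in $E$ are nonzero, and we may also bound one factor by $1$. This gives
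\begin{equation}\label{Esup}
\sup_\zeta\int_{I_j}|E(t,0,\zeta)|\,dt\lesssim e^{-j/2}\sum_{n\ne0}|n|^{-\delta}\|\cT(1,M_n)\|_\infty\lesssim\eps e^{-j/2}.
\end{equation}

\smallskip\noindent\textbf{Step 2. The mean does not concentrate.}
Let $N(t)=\sup_\zeta|\zeta|^\delta|P(t,\zeta)|$. By \eqref{sphere} and $|\phi|\le1$, we have $N(t)\lesssim V(\phi(t))$. By \eqref{eqF} and \eqref{nonzero}, we have $V(\phi(t))\le C\eps+\int_0^tN$. Gronwall's inequality gives
\begin{equation}\label{short}
N(t)\le C\eps e^{Ct}.
\end{equation}
Fix an integer $T_0\ge1$ and $\varrho>0$. We claim that, for $\eps_0$ small in terms of $T_0$ and $\varrho$,
\begin{equation}\label{barrier}
|\phi(t)|\le e^{-T_0p/2}\qquad\text{for }T_0\le t\le T .
\end{equation}
Below, $C'$ denotes constants that may depend on $T_0$ and $\varrho$.

Suppose $T\ge T_0$. By \eqref{eqF}, \eqref{Esup} and \eqref{short},
\[
|\phi(T_0,\zeta)|\le e^{-T_0}+C'\eps|\zeta|^{-\delta}+C\eps .
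\]
We use this bound for $|\zeta|\ge\sqrt\eps$, and $|\phi|\le1\le e^{-T_0p}+C'\eps$ otherwise. It follows that $|\phi(T_0)|\le e^{-T_0p}+C'\sqrt\eps$. Lemma \ref{repair} gives $|\phi(T_0)|\le e^{-a_{T_0}p}$ with $a_{T_0}=T_0-C'\eps^{1/4}$.

Suppose next that $j\ge T_0$ and $|\phi(j)|\le\Psi:=e^{-a_jp}$, with $0\le a_j\le T_0$. Let $b(t)=\sup_\zeta(|\phi(t,\zeta)|-\Psi(\zeta))_+$. Since $\Psi(\zeta^+)\Psi(\zeta^-)\le\Psi(\zeta)$ and $|\phi|,\Psi\le1$, we have $|P(t)|\le\Psi+2b(t)$. By \eqref{eqF} and \eqref{Esup},
\[
b(t)\le C\eps e^{-j/2}+2\int_j^tb(\tau)\,d\tau\qquad(t\in I_j).
\]
Thus $b\lesssim\eps e^{-j/2}$ on $I_j$. By Lemma \ref{repair}, $|\phi(t)|\le e^{-a_{j+1}p}$ on $I_j$, where $a_{j+1}=a_j-C'\sqrt\eps\,e^{-j/4}$. The total decrease of $a_j$ from $T_0$ is at most $C'\eps^{1/4}\le T_0/2$. This proves \eqref{barrier}.

\smallskip\noindent\textbf{Step 3. Closing the bootstrap.}
Let $t\ge T_0$. If $|\zeta|\ge2\varrho$, then $|\zeta^+|\ge\varrho$, and so $|\phi(t,\zeta^+)|\le e^{-T_0/2}$. We use \eqref{sphere} for these $\zeta$, and $|P|\le1$ for the others. This gives
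\[
N(t)\le(2\varrho)^\delta+Ce^{-T_0/2}\eps_1 .
\]
By \eqref{eqF}, $M_0\le|\phi(0)|+|\zeta|^{-\delta}\sup_tN(t)+C\mathcal E_0$. Together with \eqref{nonzero} and \eqref{short}, this implies
\[
A(T)\le C\eps e^{CT_0}+(2\varrho)^\delta+Ce^{-T_0/2}\eps_1 .
\]
Choose $T_0$ large, $\varrho$ small, and then $\eps_0$ small. We obtain $A(T)\le\eps_1/2$. Hence $A\le\eps_1$ and \eqref{nonzero} hold on the whole interval of existence. The case $X=\|\cdot\|_\infty$, $\varsigma=s$ of \eqref{nonzero} gives \eqref{decay1}.

\smallskip\noindent\textbf{Step 4. Continuation.}
By \eqref{nonzero} and Step 3, $\|V(M_n)\|_{\ell^2_s}\le L$, with $L\ge1$ independent of $T$. Let $I=[t_0,t_1]$ lie in the interval of existence, with $|I|\le1$. Since $\jp\zeta\lesssim\jp{\zeta^+}$ and $|\phi|\le1$, the second bound in \eqref{sphere} gives $W(P^I)\lesssim W(\phi^I)$. Estimate $\int_I|E|\,dt$ as in \eqref{Ebound}, with $F^I$ in place of $M$, and use the last bound of Lemma \ref{line}. Then \eqref{eqF} gives
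\[
w_I(f)\le w_{\{t_0\}}(f)+CL|I|^{1-\delta}w_I(f).
\]
Iterating over intervals of fixed length, we see that $w_{[0,T]}(f)$ stays bounded while $T$ stays bounded. By Proposition \ref{four},
\[
\|f\|_{Z_I}\lesssim\|f^\sharp(t_0)\|_{\cH^{s,r,\kappa}}+|I|^{\frac12-\lambda}w_I(f)\|f\|_{Z_I}.
\]
A second iteration shows that $\|f^\sharp(t)\|_{\cH^{s,r,\kappa}}$ cannot blow up in finite time. So the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The function $m^{d-1}f(t/m,x,mv)$ solves the same equation and has mass one. The Fourier transform of its datum is $m^{-1}\widehat f_0(n,\zeta/m)$. So Proposition \ref{unit} applies as soon as
\begin{equation}\label{small}
m^{\delta-1}\|V(\widehat f_0(n,\cdot))\|_{\ell^2_\sigma}\le\eps_0,
\end{equation}
and then \eqref{decay1} gives \eqref{decay}. By Lemma \ref{embed}, $\|W(\widehat f_0(n,\cdot))\|_{\ell^2_s}\lesssim\|f_0\|_{\cH^{s,r,\kappa}}$.

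In case (ii), take $\sigma=s$. Choose $\delta$ so close to $\kappa+\frac12$ that $s+\delta>\frac d2$ and $\alpha\ge1-\delta$. Since $V\le W$ and $m\le1$, \eqref{small} holds if $c(\alpha)$ is small.

In case (i), fix $\sigma\in(\frac{d-2}2,s)$. Choose $\theta\in(0,1)$ such that
\[
\theta s-\sigma>(1-\theta)\tfrac d2,\qquad\theta(\kappa+\tfrac12)>1 .
\]
Then choose $\lambda$ near $\frac12$ and $\beta$ near $1$, so that $\delta>\theta$, $\sigma+\delta>\frac d2$ and $\theta(\kappa+\frac\beta2)>1$. For dyadic $R\ge1$,
\begin{align*}
V(G\mathbf 1_{R\le\jp\zeta<2R})&\lesssim\min\{R^\delta\|G\|_\infty,\ R^{\lambda-\kappa}W(G)\}\\
&\le R^{\delta-\theta(\kappa+\frac\beta2)}\|G\|_\infty^{1-\theta}W(G)^\theta .
\end{align*}
The power of $R$ is negative, so we can sum in $R$. We use $|\widehat f_0|\le m$ and H\"older's inequality in $n$. This bounds the left side of \eqref{small} by $Cm^{\delta-\theta}K^\theta$, which is at most $\eps_0$ for small $m$.
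\end{proof}

\section{Ill-posedness}\label{sec5}
We prove that \eqref{range} is necessary. For the condition on $s$ we use the mechanism found by Chen and Holmer \cite{CH}: a focusing family of particles depletes, through the loss term, a packet that is concentrated in velocity. See also \cite{CGSZ}. We reach the endpoints by a logarithmic superposition of scales, and use positivity to avoid constructing approximate solutions.

Let $\cA^k=L^1_vC^k_x$. The operator $Q$ is bounded and bilinear on $\cA^k$, and $S(t)$ is a strongly continuous group of isometries there. So each $f_0\in C_c^\infty(\T^d\times\R^d)$ has a maximal solution in $C_t\cA^0$, which continues as long as its $\cA^0$ norm stays bounded. The fields $\nabla_x$ and $\nabla_v+t\nabla_x$ commute with the transport operator and obey the Leibniz rule on $Q$. By induction, \eqref{h1} and Gronwall's inequality, the solution is a Schwartz function throughout its lifespan. On compact subintervals of the lifespan, it depends on $f_0$ in a locally Lipschitz way in each $\cA^k$.

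Suppose that \eqref{IVP} is locally well-posed in $\cH=\cH^{s,r,\kappa}$. Fix any $K>0$ and a corresponding $T\le1$. By uniqueness, the solutions of Definition \ref{def} agree with these Schwartz solutions wherever both exist. Fix $0\le\psi\in C_c^\infty(\R^d)$ of integral one, supported in a small ball inside $\{\frac12<|v|<1\}$.

\subsection{The case $s\le s_\kappa$}
\begin{lemma}\label{depth}
There is $\eta>0$ with the following property. There are data $0\le g_0\in C_c^\infty$ of arbitrarily small norm in $\cH$, whose solution $g$ satisfies
\[
\int_0^{t_*}\rho_g(t,x_0+tv_0)\,dt>\eta
\]
for some $(x_0,v_0)$ and some $t_*\in(0,T]$ in its lifespan.
\end{lemma}
\begin{proof}
It suffices to treat $s=s_\kappa$. We first find small data with
\begin{equation}\label{free}
\int_0^T\int g_0(-tv,v)\,dv\,dt\ge1 .
\end{equation}
We define them for $x\in[-\pi,\pi]^d$, with $j$ a large integer.

If $\kappa>\frac12$, take
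\[
g_0(x,v)=\psi(v)\,\frac1j\sum_{l=j+1}^{2j}2^l\chi(2^lx).
\]
Then \eqref{free} holds once $2^{-j}\le T$. The summands are bounded and almost orthogonal in $H^{(d-2)/2}$, so $\|g_0\|_{\cH}\lesssim j^{-1/2}$.

If $\kappa\le\frac12$, let $O_vx\in\R^{d-1}$ be the components of $x$ along an orthonormal basis of $v^\perp$ that depends smoothly on $v\in\operatorname{supp}\psi$. Take
\[
g_0(x,v)=T^{-1}\psi(v)\chi(x)\Gamma(O_vx),\qquad\Gamma(y)=\frac1j\sum_{l=j+1}^{2j}\chi(2^ly).
\]
Then \eqref{free} holds because $\Gamma(0)=1$. The linear map $\Gamma\mapsto g_0$ is bounded from $H^{s+a}(\R^{d-1})$ to $\cH^{s,r,a}$ for $a=0,1$, and hence for $a=\kappa$ by interpolation. By almost orthogonality again, $\|g_0\|_{\cH}\lesssim_T\|\Gamma\|_{H^{(d-1)/2}}\lesssim j^{-1/2}$.

Suppose that the conclusion fails for such a datum. We have $g\ge0$ by Theorem \ref{uncond}. Let $Y(t)=\sup_{0\le\tau\le t}\|\jp v^{d+1}g(\tau)\|_{L^\infty}$. Drop the loss term and integrate \eqref{h1}, with $q=\infty$, along characteristics. This gives $Y(t)\le Y(0)+C\eta Y(t)$ for all $t\le T$ in the lifespan. If $\eta$ is small, then $Y$ is bounded, and so is the $\cA^0$ norm. Thus $g$ exists on $[0,T]$.

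Dropping the gain term instead, we get $g^\sharp(t)\ge e^{-\eta}g_0$. By \eqref{free}, $\int_0^T\rho_g(t,0)\,dt\ge e^{-\eta}>\eta$. This is a contradiction.
\end{proof}

Take $g,t_*,x_0,v_0$ from the lemma, and set $\Phi(x)=\int_0^{t_*}\rho_g(t,x+tv_0)\,dt$. Let $a(x)$ be a positive multiple of $\chi((x-x_0)/\ell)$. Then
\[
\|a(e^{-\Phi}-e^{-\Phi(x_0)})\|_{H^s}\le C_g\,\ell\,\|a\|_{H^s}.
\]
This follows by scaling if $s\ge0$, and from the positivity of the kernel of $\jp{\nabla_x}^s$ if $s<0$. We fix $\ell$ so small that
\begin{equation}\label{mult}
\|a(1-e^{-\Phi})\|_{H^s}\ge\tfrac12(1-e^{-\eta})\|a\|_{H^s}.
\end{equation}

Take an integer $l\ge\kappa/2$, and let $\Theta$ be the multiple of $\Delta^l\chi$ with $\int\chi\Theta=1$. For small $\nu>0$, define
\begin{align*}
h_0(x,v)&=\jp{v_0}^{-r}\nu^{\kappa-\frac d2}a(x)\chi\Big(\frac{v-v_0}\nu\Big),\\
\Pi_\nu h(x)&=\jp{v_0}^r\nu^{-\kappa-\frac d2}\int h(x,v)\,\Theta\Big(\frac{v-v_0}\nu\Big)dv .
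\end{align*}
Then $\Pi_\nu h_0=a$ and $\|h_0\|_{\cH}\le C\|a\|_{H^s}$. Since $\|\Theta(\cdot/\nu)\|_{H^{-\kappa}}\lesssim\nu^{\kappa+d/2}$, we also have $\|\Pi_\nu h\|_{H^s}\le C\|h\|_{\cH}$. The constant $C$ does not depend on $\nu$, $a$ or $v_0$. Normalize $a$ so that $C\|a\|_{H^s}=K/2$.

Now keep $g$ and $a$ fixed, and let $\nu\to0$. We have $\|h_0\|_{\cA^k}=O(\nu^{\kappa+d/2})$ for every $k$. So the solution $f=g+h$ with datum $g_0+h_0$ exists on $[0,t_*]$, and $h$ obeys the same bounds. It satisfies
\[
\partial_th^\sharp+\rho_g(t,x+tv)h^\sharp=\big[Q^+(g,h)+Q^+(h,g)-g\rho_h+Q(h,h)\big]^\sharp .
\]
Apply $\Pi_\nu$ and estimate in $C^k_x$. Replacing $v$ by $v_0$ in the argument of $\rho_g$ costs $O(\nu)$. The last two terms on the right contribute $O(\nu^d)$ and $O(\nu^{\kappa+d/2})$. By the $L^1$ bound and \eqref{h2}, the terms $Q_\vt(g,h)$ and $Q_\vt(h,g)$ contribute $O(\min\{1,(\nu/\vt)^{d/2}\})$. The integral of this quantity against $B$ tends to zero. Therefore
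\[
\Pi_\nu h^\sharp(t_*)\to ae^{-\Phi}\qquad\text{in every }C^k(\T^d).
\]
The same argument with $g=0$ shows that the solution $f_1$ with datum $h_0$ satisfies $\Pi_\nu f_1^\sharp(t_*)\to a$. By \eqref{mult}, for small $\nu$,
\[
\|(f-f_1)^\sharp(t_*)\|_{\cH}+\|g^\sharp(t_*)\|_{\cH}\ge\|(h-f_1)^\sharp(t_*)\|_{\cH}\ge cK,
\]
with $c>0$ independent of $g_0$. The data of the pairs $(f,f_1)$ and $(g,0)$ lie in the ball of radius $K$. In each pair they differ by $g_0$, which is arbitrarily small. This contradicts uniform continuity.

\subsection{The case $r\le\frac d2$}
We use data independent of $x$. Fix a small $\eps>0$, and let
\[
f_0=\eps\psi,\qquad g_j(v)=\frac\eps j\sum_{l=j+1}^{2j}2^{-ld}\psi(2^{-l}v).
\]
The summands have disjoint supports, so $\|g_j\|_{\cH}\lesssim j^{-1/2}$. Also $\|g_j\|_{L^2}\to0$, whereas $\int g_j=\eps$.

Let $f$ and $f_j$ be the solutions with data $f_0$ and $f_0+g_j$. They exist on a common interval, on which their second time derivatives are uniformly bounded in $L^1$. By \eqref{h2}, the $L^1$ bound and dominated convergence in $\vt$,
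\[
\int\big[Q^+(f_0+g_j,f_0+g_j)-Q^+(f_0,f_0)\big]\psi\,dv\to0 .
\]
The corresponding difference of the loss terms equals $\eps^2\|\psi\|_{L^2}^2$. Taylor's formula gives
\[
\limsup_{j\to\infty}\Big|\int(f_j(t)-f(t))\psi\,dv+t\eps^2\|\psi\|_{L^2}^2\Big|\le Ct^2 .
\]
So $f_j(t)$ does not converge to $f(t)$ for small $t>0$, even in the sense of distributions. The solution map is therefore discontinuous at $f_0$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
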